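\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem*{theoremA}{Theorem A}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbf P}
\newcommand{\OO}{\mathscr O}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fR}{\mathfrak R}
\newcommand{\Mrad}{\mathfrak M^{\mathrm{rad}}_{1,n}}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\VZ}{\mathcal{V\!Z}}
\newcommand{\tC}{\widetilde C}
\newcommand{\oC}{\overline C}
\newcommand{\oV}{\overline V}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tor}{Tor}
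\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dv}{div}

\title{Stable maps in genus one {\it \&} Serre duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ranganathan, Santos-Parker, and Wise on the modular desingularization of the space of genus $1$ stable maps. A single application of Serre duality shows that the contraction to an elliptic singularity exists in families and is flat, that factoring through it is a closed condition, and that the resulting maps to projective space are unobstructed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Ranganathan, Santos-Parker, and Wise resolved the main component of $\Mbar_{1,n}(\PP^r,d)$ by a moduli space of maps that factor through an elliptic singularity~\cite{RSW}. The purpose of this paper is to simplify the proof of their theorem. Two steps account for most of its difficulty.

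\smallskip\noindent
{\bf I. The contraction.} A genus $1$ subcurve, which does not vary flatly, must be collapsed in a family of curves so that the result is flat. We obtain the contraction as the Stein factorization of one rational function.

\smallskip\noindent
{\bf II. The factorization property.} The maps that descend to the contracted curve must form a closed substack. We write down its equations.

\subsection{The main theorem}
A genus $1$ logarithmic curve $C$ is \textbf{radially aligned} if the distances of its components from the minimal genus $1$ subcurve are totally ordered. A nonconstant stable map $f:C\to Y$ then has a radius $\delta$, the distance to the nearest component that $f$ does not contract. Subdividing the dual graph along the circle of radius $\delta$ gives a nodal curve $\tC\to C$. Collapsing the components inside that circle gives the \textbf{canonical contraction} $\tau:\tC\to\oC$. The following is \cite[Theorem~A]{RSW}.

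\begin{theoremA}
Fix a smooth proper complex variety $Y$ and a class $\beta\in H_2(Y,\mathbf Z)$. Let $\VZ_{1,n}(Y,\beta)$ be the stack over schemes whose objects consist of
\begin{enumerate}
\item a minimal family $C\to S$ of radially aligned logarithmic curves with $n$ markings;
\item a stable map $f:C\to Y$ of class $\beta$;
\item a map $\bar f:\oC\to Y$ that agrees with $f$ on $\tC$ and is nonconstant on some branch of the central genus $1$ subcurve of each fiber.
\end{enumerate}
Then $\VZ_{1,n}(Y,\beta)$ is a Deligne--Mumford stack with a natural perfect obstruction theory. It is proper over $\Mbar_{1,n}(Y,\beta)$, and so is proper whenever that stack is. The stack $\VZ_{1,n}(\PP^r,d)$ is smooth, proper, and irreducible of the expected dimension $(r+1)d+n$.
\end{theoremA}

In the last sentence we take $r\geq1$ and $d\geq2$, since the stack is otherwise empty. The statement in~\cite{RSW} says simply ``proper'', and deduces this from the properness of $\Mbar_{1,n}(Y,\beta)$. The latter holds for projective $Y$~\cite{BM}. For nonprojective $Y$ both stacks can fail to be quasicompact, so the proviso cannot be dropped; see Remark~\ref{rem:hironaka}.

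\subsection{Contractions {\it \&} duality}
Work over a smooth chart $\Spec A$ of the moduli of aligned curves, and let $t\in A$ be the product of smoothing parameters that represents $\delta$. A generator $\eta$ of the Hodge bundle is $t$ times a unit on the components on the circle, and is divisible by $t$ beyond it. Let $H$ be a horizontal divisor that avoids the inside of the circle and meets the other components. Serre duality then gives
\begin{equation}\label{eq:key}
H^1\bigl(\tC,\OO(kH)\bigr)=A/tA\qquad\text{for all }k\geq1.
\end{equation}
The proof rests on this formula. Because the answer is independent of $k$, there is a function with polar divisor $2H$, which defines $\tau$. For the same reason the obstructions vanish on $\oC$. Because $A/tA$ has Tor-dimension at most $1$, the family $\oC$ is flat, and after any base change its functions are cut out from those of $\tC$ by one linear equation.

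\subsection{Previous work on genus $1$ contractions}
The main component was first desingularized by Vakil and Zinger~\cite{VZ}, and Smyth constructed contractions to elliptic singularities in one-parameter families~\cite{Smyth}. The moduli problem above comes from~\cite{RSW}. So do the plan of proving that it is unobstructed over a smooth base, and the relation between the distance function and the dualizing sheaf. We reprove what we need of this material in Proposition~\ref{prop:rad} and Lemmas~\ref{lem:subdivide} and~\ref{lem:eta}.

In~\cite{RSW} the contraction is the Proj of a section ring. An analogue of~\eqref{eq:key} is established by filtering the contracted locus into flat pieces and running two nested inductions. The resulting two-term resolution is used to reduce flatness to discrete valuation rings. Further arguments give semiampleness, normality, and the Gorenstein property. Unobstructedness then uses the classification of the singularities and their dualizing sheaves, and properness uses a constructibility argument and the valuative criterion. We keep the idea of exploiting a two-term resolution, and replace the rest by the consequences of~\eqref{eq:key} listed above.

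Two later constructions give the contraction without a smoothing. Bozlee builds its structure sheaf by hand, over any base and in any genus, at the cost of a long verification~\cite{Bozlee}; see \cite[Theorem~4.1]{BKN} for the aligned case. Neff develops residues along the branches of nodes over artinian rings, and characterizes the functions on $\oC$ by a residue condition~\cite{Neff}. The link between differentials and Gorenstein contractions, proposed by Ranganathan and Wise, is also pursued in~\cite{BB,CC}. Our argument is closest to Neff's, and to Hu and Li's description of $R\pi_\star\OO(H)$ by products of smoothing parameters~\cite{HL}, of which~\eqref{eq:key} is a dual form. What we add is that, on the smooth universal base, ordinary residues at smooth points suffice, and that this one calculation carries the whole of Theorem~A.

\subsection{User's guide}
Section~\ref{sec:prelim} contains two standard lemmas and the definitions. Formula~\eqref{eq:key} is Proposition~\ref{prop:key}, and the contraction is Theorem~\ref{thm:contraction}. Theorem~A is the combination of Theorems~\ref{thm:closed}, \ref{thm:pot}, and~\ref{thm:smooth}. No result of~\cite{RSW} is assumed. We do not discuss the other theorems of that paper.

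\section{Preliminaries}\label{sec:prelim}

We work over $\mathbf C$. Our moduli problems are locally of finite presentation, so we take test schemes to be of finite type, and ``point'' means closed point.

\subsection{Rigidity {\it \&} base change}

\begin{lemma}\label{lem:rigid}
Let $\varphi:X\to Z$ be proper with $\varphi_\star\OO_X=\OO_Z$. A morphism $h:X\to Y$ that is constant on $\varphi^{-1}(z)$ descends uniquely to a neighborhood of $z$.
\end{lemma}

\begin{proof}
Take an affine open $Y_0$ containing $h(\varphi^{-1}(z))$. By properness, $z$ has an affine neighborhood $W$ with $h(\varphi^{-1}W)\subset Y_0$. Now use $\OO(\varphi^{-1}W)=\OO(W)$.
\end{proof}

The next lemma is a case of the universal coefficient theorem.

\begin{lemma}\label{lem:uct}
Let $t$ be a nonzerodivisor, possibly a unit, in a ring $A$. Let $V$ be a flat, separated, quasicompact $A$-scheme with $H^1(V,\OO)\simeq A/tA$ and $H^i(V,\OO)=0$ for $i\geq2$. Then $\OO(V)$ is flat over $A$, and there is an exact sequence, natural in the $A$-algebra $R$,
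\[
0\to\OO(V)\otimes_AR\to\OO(V_R)\xrightarrow{\ \rho\ }\{a\in R: ta=0\}\to0.
\]
\end{lemma}

\begin{proof}
Let $K^\bullet$ be the alternating \v Cech complex of a finite affine cover, and let $I\subset Z\subset K^1$ be its coboundaries and cocycles. The sequence $0\to Z\to K^1\to K^2\to\cdots$ is bounded and exact, and the $K^i$ are flat. Hence $Z$ is flat and the sequence stays exact after tensoring, so $\OO(V_R)=\ker(K^0\otimes R\to Z\otimes R)$. Consider
\[
0\to I\to Z\to A/tA\to0,\qquad 0\to\OO(V)\to K^0\to I\to0.
\]
Since $\Tor_2(A/tA,-)=0$, the first sequence shows that $I$ is flat. It also identifies the kernel of $I\otimes R\to Z\otimes R$ with $\Tor_1(A/tA,R)=\{a\in R:ta=0\}$. As $I$ is flat, $\OO(V)$ is flat and the second sequence stays exact after tensoring. The lemma follows.
\end{proof}

\subsection{Radially aligned curves}
Logarithmic curves of genus $1$ with $n$ markings are classified by the stack $\fM_{1,n}$ of prestable curves, with the logarithmic structure of its normal crossings boundary~\cite{Kato}. This stack is smooth of dimension $n$. In a fiber of such a curve $C\to S$, each edge of the dual graph has a nonzero length in $\overline M_{S,s}$, the class of its smoothing parameter. We order this monoid by declaring $\alpha\leq\alpha+\gamma$ for all $\alpha$ and $\gamma$.

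The \textbf{circuit} of a fiber is its minimal subcurve of genus $1$. It is a smooth curve or a cycle of rational curves, and so has trivial dualizing sheaf. The other components form trees of $\PP^1$'s attached to it. For a vertex $v$, let $\lambda(v)$ be the length of the path from the circuit to $v$. The curve is \textbf{radially aligned} if the $\lambda(v)$ are totally ordered in every fiber.

\begin{proposition}\label{prop:rad}
Radially aligned curves are classified by a smooth algebraic stack $\Mrad$ with a logarithmic structure. The map $\Mrad\to\fM_{1,n}$ is representable and proper. It is an isomorphism over the locus of smooth curves, which is dense in $\Mrad$.
\end{proposition}

\begin{proof}
Smooth-locally on $\fM_{1,n}$, the smoothing parameters give a strict smooth map to an affine space, and the $\lambda(v)$ are linear functions on the corresponding orthant. Their comparability is represented by the toric modification that cuts the orthant along the hyperplanes $\lambda(v)=\lambda(w)$. It remains to see that this toric variety is smooth. A maximal cone is defined by
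\[
0\leq\lambda(v_1)\leq\cdots\leq\lambda(v_k),
\]
for an ordering of the vertices off the circuit, together with the nonnegativity of the edge lengths in the circuit. The $\lambda(v_i)$ are related to the edge lengths off the circuit by a unitriangular integer matrix. So the linear forms defining the cone are a lattice basis.
\end{proof}

A family is \textbf{minimal} if its logarithmic structure is pulled back from $\Mrad$. Thus a minimal family over a scheme $S$ is the same as a morphism $S\to\Mrad$.

\subsection{Radii}

\begin{definition}
A \textbf{radius} for a radially aligned curve $C\to S$ is a section $\delta$ of $\overline M_S$ such that, in every fiber,
\begin{enumerate}
\item $\delta=\lambda(v)$ for some vertex $v$;
\item every vertex with $\lambda(v)<\delta$ is stable: $2g(v)-2+\operatorname{val}(v)>0$, counting markings.
\end{enumerate}
A vertex or component is \textbf{inside}, \textbf{on}, or \textbf{outside} the circle according as $\lambda(v)<\delta$, $\lambda(v)=\delta$, or $\lambda(v)>\delta$.
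\end{definition}

Generization contracts edges. This preserves (1). It also preserves (2), because an inside vertex of the new graph is obtained by merging inside vertices, and merging preserves stability. So the stack $\fR$ of minimal families with a radius is open in the espace \'etal\'e of the constructible sheaf $\overline M$ on $\Mrad$. In particular $\fR\to\Mrad$ is representable and \'etale, $\fR$ is smooth of dimension $n$, and smooth curves are dense in it.

A \textbf{chart} is a smooth morphism $S=\Spec A\to\fR$ with $S$ connected. Given a point $s\in S$, to \textbf{shrink} $S$ is to replace it with a connected affine \'etale neighborhood of $s$. After shrinking, $C\to S$ is projective and each node $e$ of $C_s$ has an \'etale local equation $xy=t_e$ with $0\neq t_e\in A$. Let $t_v$ be the product of the $t_e$ along the path from the circuit to $v$, and put $t=t_v$ for some $v$ on the circle. An inequality $\lambda(v)\leq\lambda(w)$ makes $t_v$ divide $t_w$, and it is strict exactly when the quotient vanishes at $s$.

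At a node off the circuit, we always write $v$ for the endpoint nearer the circuit and $w$ for the other. We take $x$ to be the coordinate on $v$ and $y$ the coordinate on $w$. The distance function defines an effective Cartier divisor $D_C$ on $C$, with local equations
\begin{equation}\label{eq:D}
\begin{cases}
t_v&\text{at smooth points of the component $v$,}\\
t_vx=t_w/y&\text{at a node off the circuit,}\\
1&\text{at a node of the circuit.}
\end{cases}
\end{equation}
These agree up to units on overlaps. They keep the same form at nearby points of $S$, because a node is smoothed exactly where its parameter is a unit.

\subsection{The subdivided curve}
Let $\Sigma$ be the divisor of markings, and let $\upsilon:\tC\to C$ be the blowup of the ideal $(t)+\OO(-D_C-\Sigma)$. This is the modification of \cite[Section~3.6]{RSW}, which makes the distance function comparable with $\delta$ along edges and legs. The ideal does not depend on our choices, so $\tC$ is defined over $\fR$. For any $T\to\fR$ we define $\tC_T$ by pullback.

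\begin{lemma}\label{lem:subdivide}
The family $\tC\to S$ is a nodal curve of genus $1$. Its fibers are obtained from those of $C$ by inserting copies of $\PP^1$ on the circle. Moreover:
\begin{enumerate}
\item no node joins an inside component to an outside component;
\item $\omega_{\tC/S}$ has positive degree on every inside component;
\item $\upsilon_\star\OO=\OO$ after every base change.
\end{enumerate}
\end{lemma}

\begin{proof}
The ideal is principal except at a marking $x=0$ on an inside component $v$, or at a node from an inside $v$ to an outside $w$. At such a point write $t=t_va$, so that we are blowing up $(x,a)$. At a marking, this creates a $\PP^1$ that carries the marking and is attached by the node $xu=a$. At a node we have $t_e=ab$, and the two affine patches of the blowup are $xu=a$ and $x'y=b$, where $x'=1/u$. In both cases the new component lies on the circle. This proves the first assertions and (1). Every marking on an inside component has become a node, so (2) follows from stability.

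The total space $C$ is normal, so $\upsilon_\star\OO=\OO$ over the chart. Over a small affine open $W\subset C$, the blowup is a closed subscheme of $\PP^1_W$. Its structure sheaf has no higher cohomology, because $H^1(\PP^1_W,\OO)=0$ and coherent cohomology on $\PP^1_W$ vanishes above degree $1$. Now (3) is the case of Lemma~\ref{lem:uct} in which $t$ is a unit.
\end{proof}

\section{Contractions of genus one curves}

\subsection{The statement {\it \&} strategy}
Let $E\subset\tC$ be the union of the inside components of all fibers. We will see in Section~\ref{sec:differential} that it is closed. Each fiber $E_s$ is either empty or a connected curve containing the circuit.

\begin{theorem}\label{thm:contraction}
There is a flat proper family $\oC\to\fR$ and a proper morphism $\tau:\tC\to\oC$ over $\fR$ with the following properties, on every sufficiently small neighborhood $S=\Spec A$ of a point $s$ of a chart.
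\begin{enumerate}
\item We have $\tau_\star\OO=\OO$. The map $\tau$ is constant on each fiber of $E\to S$, and restricts to an isomorphism $\tC\smallsetminus E\to\oC\smallsetminus\tau(E)$.
\item If $\oV\subset\oC$ is an affine open containing $\tau(E)$ and $V=\tau^{-1}\oV$, there is an exact sequence, natural in the $A$-algebra $R$,
\[
0\to\OO(\oV_R)\to\OO(V_R)\xrightarrow{\ \rho\ }\{a\in R:ta=0\}\to0.
\]
\item If $p$ is a smooth point of $\tC_s$ whose component is on the circle, then $H^1(\oC_s,\OO(p))=0$.
\end{enumerate}
\end{theorem}

The idea is to describe functions near $E$ by their principal parts along a divisor far from $E$. A principal part $h$ comes from a function exactly when the residues of $h\eta$ sum to zero. Over a chart we may divide this equation by $t$, and the divided equation does not degenerate on any fiber. The geometry inside the circle enters only through the divisor of $\eta$.

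\subsection{The differential}\label{sec:differential}
Fix a chart $S$ and a point $s$. Write $\pi:\tC\to S$ for the projection and $\omega$ for its dualizing sheaf. Let $D$ be the divisor on $\tC$ given by~\eqref{eq:D}, applied to the nodes and components of $\tC$.

\begin{lemma}\label{lem:eta}
After shrinking $S$, the line bundle $\pi_\star\omega$ has a generator $\eta$ with $\dv\eta=D$.
\end{lemma}

\begin{proof}
We first check that $\omega(-D)$ is trivial on every fiber. On the circuit, both $\omega$ and $\OO(D)$ restrict to the line bundle of the points where the trees are attached. On a component $v$ off the circuit, $D-\dv t_v$ has equation $1$ at smooth points, $1/y$ at the node leading to the circuit, and $x$ at the other nodes. If there are $k$ nodes in all, its degree is $k-2$, which is also the degree of $\omega$. So $\omega(-D)$ is trivial on the circuit and on the trees, hence on the fiber.

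Since $S$ is reduced, Grauert's theorem \cite[III.12.9]{Hartshorne} shows that $\omega(-D)$ is pulled back from $S$. After shrinking, $\omega\simeq\OO(D)$. Let $\eta$ be the canonical section. It is nonzero on the circuit of every fiber, so it generates $\pi_\star\omega$.
\end{proof}

Consider the rational differential
\[
\theta=\eta/t.
\]
At every point of $\tC$, one of $t$ and the local equation of $D$ divides the other. At a node off the circuit this holds because $t_v\mid t_vx\mid t_w$, while $t\mid t_v$ or $t_w\mid t$ by Lemma~\ref{lem:subdivide}(1). Elsewhere it is immediate. Therefore
\[
\dv\theta=N-P
\]
for disjoint effective Cartier divisors $N$ and $P$. By~\eqref{eq:D}, the support of $P$ is $E$, and $\theta$ generates $\omega$ at a smooth point of a fiber exactly when its component is on the circle.

\subsection{The residue calculation}
Let $p$ be a point as in Theorem~\ref{thm:contraction}(3); one exists by the definition of a radius. After shrinking $S$, choose disjoint sections $p_1,\ldots,p_l$ of the smooth locus of $\pi$, one through each component of $\tC_s$ not contained in $E$, with $p_1(s)=p$. Shrinking again, we may assume that they avoid $E$, that their normal bundles are trivial, and that $\theta$ vanishes nowhere along $p_1$. Put
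\[
H=p_1+\cdots+p_l,\qquad U=\tC\smallsetminus H.
\]
By Serre duality for $\pi$, pairing with $\eta$ identifies $H^1(\tC,\OO)$ with $A$.

\begin{proposition}\label{prop:key}
Let $G=\sum k_ip_i$ with $k_1\geq1$ and all $k_i\geq0$. The natural maps from $H^1(\tC,\OO)=A$ induce isomorphisms
\[
A/tA\xrightarrow{\ \sim\ }H^1(\tC,\OO(G))\xrightarrow{\ \sim\ }H^1(U,\OO).
\]
\end{proposition}

\begin{proof}
There is an exact sequence
\[
H^0(\OO_G(G))\xrightarrow{\ \partial\ }A\to H^1(\tC,\OO(G))\to0.
\]
Up to sign, the connecting map is
\[
\partial(h)=\sum_i\Res_{p_i}(h\eta)=t\sum_i\Res_{p_i}(h\theta).
\]
Indeed $A$ is a domain, so this may be checked on the smooth generic fiber, where it is the classical form of Serre duality. Since $\theta$ is regular along $H$, the last sum lies in $A$. Since $\theta$ generates $\omega$ along $p_1$, that sum equals $1$ for a suitable $h$ with a simple pole along $p_1$ and no others. So the image of $\partial$ is $tA$, which gives the first isomorphism. The second follows because $H^1(U,\OO)$ is the direct limit of the groups $H^1(\tC,\OO(G))$.
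\end{proof}

\subsection{Proof of Theorem~\ref{thm:contraction}}
\mbox{}

\smallskip\noindent\textit{The components that meet $H$.}
Near $E$ we have $\OO(-P)\simeq\omega$. By Lemma~\ref{lem:subdivide}(2), the divisor $kH-P$ is therefore ample on $\tC_s$ for large $k$. After shrinking, it is ample on every fiber. On a fiber component not contained in $E$, the degree of $P$ is nonnegative, so the degree of $H$ is positive. Thus, in every fiber, the components disjoint from $H$ are exactly those in $E$.

\smallskip\noindent\textit{The contraction.}
By Proposition~\ref{prop:key}, the map $H^1(\OO(H))\to H^1(\OO(2H))$ is injective. Hence a generator of $\OO_H(2H)$ lifts to a global section $g$ of $\OO(2H)$. The sections $g$ and $1$ have no common zero, and define a morphism $\tC\to\PP^1_S$ that contracts exactly the fiber components disjoint from $H$. Let
\[
\tC\xrightarrow{\ \tau\ }\oC\to\PP^1_S
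\]
be its Stein factorization. Then $\tau_\star\OO=\OO$, the fibers of $\tau$ are connected, and those of positive dimension are the nonempty fibers of $E\to S$. Away from $\tau(E)$ the map $\tau$ is finite, hence an isomorphism. This proves (1).

By Lemma~\ref{lem:rigid}, property (1) determines $\tau$ up to unique isomorphism. It is also preserved by flat base change. So the local contractions are independent of the choices made, and descend to a family of algebraic spaces over $\fR$.

\smallskip\noindent\textit{Flatness and base change.}
The fibers of $\tau$ have dimension at most $1$, so $R^i\tau_\star\OO=0$ for $i\geq2$. The sheaf $R^1\tau_\star\OO$ is supported on $\tau(E)$. For every affine $\oV\supset\tau(E)$ we therefore have
\[
H^1(V,\OO)=H^0(\oC,R^1\tau_\star\OO),\qquad H^i(V,\OO)=0\quad(i\geq2).
\]
One such $\oV$ is the preimage of $\mathbf A^1_S$, for which $V=U$. So $H^1(V,\OO)=H^1(U,\OO)=A/tA$ for all of them. Lemma~\ref{lem:uct} now gives (2) and the flatness of $\oV$. Away from $\tau(E)$, flatness follows from (1).

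\smallskip\noindent\textit{Vanishing.}
Since $p_1$ avoids $E$, the Leray spectral sequence of $\tau$ gives an exact sequence
\[
0\to H^1(\oC,\OO(p_1))\to H^1(\tC,\OO(p_1))\to H^0(\oC,R^1\tau_\star\OO)=H^1(U,\OO).
\]
The last arrow is an isomorphism by Proposition~\ref{prop:key}, so $H^1(\oC,\OO(p_1))=0$. For a flat proper family of curves, $H^1$ commutes with base change. This proves (3). \qed

\begin{remark}
This is the contraction of \cite[Section~3.7]{RSW}. Indeed, suppose that over a chart a proper morphism $\tau':\tC\to C'$ collapses the fibers of $E$ and is an isomorphism elsewhere, and that $C'$ is flat with reduced fibers. Then $C'$ is normal by Serre's criterion, so $\tau'$ satisfies (1) and coincides with $\tau$. As in~\cite{RSW}, the contraction of an arbitrary family is the pullback of the universal one.
\end{remark}

\subsection{The singularity}
We identify the fibers of $\oC$ in order to match the language of Theorem~A. Recall that an \textbf{elliptic $m$-fold point} is the singularity whose functions are the tuples $(h_1,\ldots,h_m)$ on $m$ smooth branches that satisfy
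\begin{equation}\label{eq:elliptic}
h_1(0)=\cdots=h_m(0),\qquad \sum c_ih_i'(0)=0,
\end{equation}
for fixed nonzero constants $c_i$. It is Gorenstein \cite[Section~2]{Smyth}.

\begin{corollary}\label{cor:fibers}
The fiber $\oC_s$ is a reduced, connected, Gorenstein curve of genus $1$. If $E_s\neq\varnothing$, then $q=\tau(E_s)$ is an elliptic $m$-fold point. In all cases the central, that is minimal, genus $1$ subcurve of $\oC_s$ is the image of the components on the circle.
\end{corollary}

\begin{proof}
This is clear if $E_s$ is empty. Otherwise, Theorem~\ref{thm:contraction}(2) for the residue field of $s$ shows that $B=\OO_{\oC_s,q}$ has codimension $1$ in $B'=(\tau_{s\star}\OO)_q$. So $\oC_s$ is reduced. It is connected, and has genus $1$ by flatness. The components that meet $E_s$ without lying in it are those on the circle, and $B'$ is the local ring of tuples of germs on these $m$ branches with a common value.

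Let $\mathfrak m\subset B$ and $\mathfrak n\subset B'$ be the maximal ideals. As $\mathfrak m$ kills $B'/B$, it is an ideal of $B'$. As $\mathfrak n/\mathfrak m$ has length $1$, we get $\mathfrak n^2\subset\mathfrak m$. So $B$ is defined by~\eqref{eq:elliptic} for some constants $c_i$.

Suppose that $c_i=0$. The $i$-th branch is a $\PP^1$ in one of the trees. Take a function on it with one simple pole, at a general point $p$, and extend it by constants to $\tC_s$. It descends to $\oC_s$, so $h^0(\oC_s,\OO(p))\geq2$. This contradicts Theorem~\ref{thm:contraction}(3) and Riemann--Roch. Hence every $c_i$ is nonzero. On a subcurve that omits a branch the second condition in~\eqref{eq:elliptic} disappears, so the connected components of such a subcurve have genus $0$.
\end{proof}

\section{The stable map spaces}

\subsection{The factorization property}
Constant maps form an open and closed substack of $\Mbar_{1,n}(Y,\beta)$. They are excluded by condition (3) of Theorem~A, so we discard them, and set
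\[
\mathcal W=\Mbar_{1,n}(Y,\beta)\times_{\fM_{1,n}}\Mrad.
\]
At a point of $\mathcal W$, let $\delta_f$ be the least value of $\lambda$ on a component where $f$ is nonconstant. It is a radius, because contracted components are stable.

\begin{lemma}\label{lem:open}
Given $T\to\fR$ and $h:\tC_T\to Y$, the following condition on $s\in T$ is open:
\begin{equation}\tag{$*$}
\text{$h$ is constant on $E_s$ and nonconstant on some component on the circle.}
\end{equation}
\end{lemma}

\begin{proof}
If $h(E_s)$ lies in an affine open, then so do the images of the nearby fibers of the proper family $E_T$. These fibers are proper and connected, so $h$ is constant on them. Next, the smooth points of fibers that avoid $N\cup P$, and at which the fiberwise derivative of $h$ is nonzero, form an open subset of $\tC_T$. Its image in $T$ is open, and is the locus where the second half of $(*)$ holds.
\end{proof}

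For $h=f\upsilon$, condition $(*)$ says that $\delta=\delta_f$. Now the value of $\delta_f$ at a point extends to a radius on an \'etale neighborhood, and by the lemma this radius equals $\delta_f$ at all nearby points. So $\delta_f$ defines a morphism $\mathcal W\to\fR$, along which we pull back $\tC$ and $\oC$. By Corollary~\ref{cor:fibers}, any $\bar f$ with $\bar f\tau=f\upsilon$ is nonconstant on a branch of the central subcurve. Thus $\VZ=\VZ_{1,n}(Y,\beta)$ is the stack over $\mathcal W$ of all such $\bar f$.

\begin{theorem}\label{thm:closed}
The map $\VZ\to\mathcal W$ is a closed embedding. Consequently $\VZ$ is a Deligne--Mumford stack, representable and proper over $\Mbar_{1,n}(Y,\beta)$.
\end{theorem}

\begin{proof}
Take $T=\Spec R\to\mathcal W$, put $h=f\upsilon$, and work \'etale locally near a point $s\in T$. Lift $T\to\fR$ to a chart $S$. Replacing $S$ by its product with an affine space, we may assume that $T$ is a closed subscheme of $S$. If $E_s$ is empty, then $\tau$ is an isomorphism near $s$ and there is nothing to prove.

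Otherwise choose an affine open $Y_0\subset Y$ containing the point $h(E_s)$. The closed subset $\tau(h^{-1}(Y\smallsetminus Y_0))$ of $\oC$ does not contain the point $\tau(E_s)$. Choose an affine neighborhood $\oV$ of that point disjoint from it, and shrink $S$ so that $\tau(E)\subset\oV$. Then $h$ maps $V_R$ into $Y_0$.

Let $R'$ be any $R$-algebra. Since $\tau$ is surjective and is an isomorphism away from $\tau(E)$, to factor $h_{R'}$ through $\oC_{R'}$ is to factor the homomorphism
\[
h^\star:\OO(Y_0)\to\OO(V_{R'})
\]
through $\OO(\oV_{R'})$. By Theorem~\ref{thm:contraction}(2), there is at most one factorization. It exists exactly when the elements
\[
\rho(h^\star\phi)\in R,\qquad \phi\in\OO(Y_0),
\]
map to zero in $R'$. So $T\times_{\mathcal W}\VZ$ is the closed subscheme of $T$ that they define. The second assertion follows from Proposition~\ref{prop:rad}.
\end{proof}

\begin{remark}\label{rem:hironaka}
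For nonprojective $Y$, the class $\beta$ need not bound the maps. Build Hironaka's threefold \cite[Appendix~B, 3.4.1]{Hartshorne} from a conic in $\PP^3$ and a secant line. It contains smooth rational curves $\ell$ and $\ell'$ with $[\ell]+[\ell']=0$, joined by a chain of rational curves. Take a genus $1$ stable map that is nonconstant on the circuit and whose image meets $\ell$ and $\ell'$. Attach a chain of $k$ copies of $\ell$ and a chain of $k$ copies of $\ell'$. The class is independent of $k$, and $\delta_f=0$ for any alignment, so these maps give points of a single $\VZ_{1,n}(Y,\beta)$. Their number of components is unbounded, so that stack is not quasicompact.
\end{remark}

\subsection{The obstruction theory}
Let $\bar\pi:\oC_{\VZ}\to\VZ$ be the contracted universal curve, and $\bar f$ the universal map.

\begin{theorem}\label{thm:pot}
The stack $\VZ$ is an open substack of $\Hom_{\fR}(\oC,Y)$. It carries a perfect obstruction theory
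\[
(R\bar\pi_\star\bar f^\star T_Y)^\vee\to\mathbf L_{\VZ/\Mrad}
\]
relative to the smooth stack $\Mrad$, and its virtual dimension is $-K_Y\cdot\beta+n$.
\end{theorem}

\begin{proof}
Take $T\to\fR$ and $\bar f:\oC_T\to Y$, and put $h=\bar f\tau$. These data come from $\VZ$ exactly when $h$ satisfies $(*)$ and descends to a map $f:C_T\to Y$ that is stable of class $\beta$. Condition $(*)$ is open by Lemma~\ref{lem:open}. If $h$ descends on one fiber, then it descends uniquely near that fiber, by Lemmas~\ref{lem:rigid} and~\ref{lem:subdivide}(3). Stability is open and the class is locally constant. This proves the first assertion.

We may therefore use the usual obstruction theory for maps from a flat proper family of Gorenstein curves to a smooth target \cite[Sections~6 and~7]{BF}. The differential $\bar f^\star\Omega_Y\to\bar\pi^\star\mathbf L_{\VZ/\fR}$ gives the displayed arrow by adjunction, since $\fR\to\Mrad$ is \'etale. It is an obstruction theory because, across a square-zero extension of the base with ideal $J$, the obstruction to extending $\bar f$ is the induced class in $H^1(\bar f^\star T_Y\otimes J)$, and the extensions form a torsor under $H^0(\bar f^\star T_Y\otimes J)$. It is perfect in degrees $[-1,0]$ because $\bar\pi$ is flat and proper of relative dimension $1$. By Riemann--Roch in genus $1$ its rank is $-K_Y\cdot\beta$, and $\dim\Mrad=n$.
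\end{proof}

\subsection{Maps to projective space}

\begin{theorem}\label{thm:smooth}
The stack $\VZ_{1,n}(\PP^r,d)$ is smooth and proper. If $r\geq1$ and $d\geq2$, it is irreducible of dimension $(r+1)d+n$ and maps birationally onto the main component of $\Mbar_{1,n}(\PP^r,d)$. Otherwise it is empty.
\end{theorem}

\begin{proof}
Properness follows from Theorem~\ref{thm:closed}. Let $\bar f:\oC_s\to\PP^r$ be a point. A general hyperplane pulls back to an effective divisor $G$ supported at smooth points of $\oC_s$. By $(*)$, one of these points $p$ lies on a component on the circle. The inclusion $\OO(p)\subset\OO(G)=\bar f^\star\OO(1)$ has cokernel of finite length, so Theorem~\ref{thm:contraction}(3) gives $H^1(\oC_s,\bar f^\star\OO(1))=0$. By the Euler sequence, $H^1(\oC_s,\bar f^\star T_{\PP^r})=0$. Theorem~\ref{thm:pot} now shows that $\VZ\to\fR$ is smooth of relative dimension $(r+1)d$, and $\fR$ is smooth of dimension $n$.

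Smooth morphisms are open, so the maps with smooth domain are dense in $\VZ$. For these $\delta=0$ and $\oC=C$, so they form the stack $\mathcal M_{1,n}(\PP^r,d)$, with constant maps discarded. It is nonempty exactly when $r\geq1$ and $d\geq2$. In that case it is open in the vector bundle with fiber $H^0(C,L)^{\oplus(r+1)}$ over the irreducible stack of smooth pointed genus $1$ curves $C$ with a line bundle $L$ of degree $d$. Hence it is irreducible, and so is $\VZ$. Its closure in $\Mbar_{1,n}(\PP^r,d)$ is the main component.
\end{proof}

This completes the proof of Theorem~A.

\end{document}
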